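\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Convergent Recurrence Relations for the Scattering Intensity of Amorphous Metallic Alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a finite matrix continued fraction for the inelastic scattering intensity $I(k,\omega)$ of a classical alloy with smooth finite-range pair potentials. It contains no fitted parameters and comes with an error bound built from static averages. We prove that the bound tends to zero as the matrices are enlarged, uniformly in the frequency and in the size of the system, at any temperature and for any admissible closure. The scalar fraction used earlier for amorphous $Ni_{33}Zr_{67}$ is the simplest member of the family. We prove that it cannot be made convergent by adding levels: the infinite scalar fraction diverges, and the complete set of its parameters $\Delta_1(k),\Delta_2(k),\ldots$ does not determine the spectrum.
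\end{abstract}

\section{Introduction}

Metallic glasses owe much of their mechanical and thermal behaviour to the disordered arrangement of their atoms, whose collective motion is probed by inelastic X-ray scattering \cite{Scopigno}. A theory of the measured intensity $I(k,\omega)$ should have two properties: (i) its only input should be the potentials and the static correlations; (ii) its error should be known, and reducible at will in a sample of any size. A natural candidate is the recurrence relation approach \cite{Mori,Lee}, which expresses the spectrum through a continued fraction with static parameters $\Delta_n(k)$. It was applied to amorphous $Ni_{33}Zr_{67}$ by Khusnutdinoff, Mokshin and Khadeev in Ref.~\cite{KMK}. Their formula corresponds to the closure $\Delta_4=\Delta_5=\ldots$. With $\Delta_1,\Delta_2$ taken from simulation and $\Delta_3,\Delta_4$ fitted, it reproduced the measured side peaks.

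Later work has concentrated on property (i). The same closure underlies the self-consistent relaxation theory of liquid metals \cite{MG}. For Yukawa fluids the fit was replaced by empirical relations between $\Delta_2$, $\Delta_3$ and $\Delta_4$ \cite{MFT,FM}, and a related scheme is the self-consistent method of moments \cite{Arkhipov}. Each of these theories reconstructs the spectrum from a few of its own frequency moments.

Less is known about property (ii). The error bounds implied by finitely many moments are classical \cite{Akhiezer,PG,HRT} and have matrix versions \cite{AJO}, but they close only if the moment problem is determinate. The errors of closures were studied in Ref.~\cite{Pinna} under the growth law $\Delta_n\lesssim n^2$ of quantum lattice models \cite{Parker}. Faster growth has been reported for a single anharmonic oscillator \cite{Sen}. Indeterminacy was recently analysed for deformed oscillator chains in Ref.~\cite{Osun}, where it is described as not expected for local many-body dynamics. On the other hand, projections on several variables \cite{Mryglod} and on products of phase-space densities \cite{Andersen} are standard formal tools. Rigorous residual methods exist for a fixed dynamical system \cite{CT}, and local observables are known to form a core for the Liouville operator of an infinite one-dimensional hard-core system \cite{MPP}.

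In this paper we obtain an expression for $I(k,\omega)$ that has both properties for a three-dimensional alloy, and we show that the scalar parameters $\Delta_n$ are insufficient for this purpose. The matrix recursion and the form of the error bound are standard. What is new, to our knowledge, is the proof that the bound closes uniformly in the volume (Theorem~1) and that the scalar bound never closes (Theorem~2). The work is analytical, and no numerical results are reported.

\section{Details of the model}

We consider finitely many species $\alpha$, for example $Ni$ and $Zr$, with masses $m_\alpha$ and real scattering amplitudes $f_\alpha\ne0$. The pair potentials $U_{\alpha\alpha'}(r)$ are infinitely differentiable for $r>0$ and vanish for $r\ge r_c$. Each derivative grows at most as a power of $1/r$, and
\begin{equation}
U_{\alpha\alpha'}(r)\ge c_0r^{-p}-C_0,\qquad c_0>0,\quad p>3. \label{core}
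\end{equation}
The potential of Ref.~\cite{KMK} has the form
\begin{equation}
U(r)\propto\big[(\zeta r-a_*)^{-p}-1\big]\exp\Big(\frac1{\zeta r-b_*}\Big),\qquad r<b_*/\zeta. \label{SW}
\end{equation}
With $p>3$ it belongs to this class if $a_*=0$, and otherwise once its deep core is replaced by an inverse power.

Brackets $\langle\cdot\rangle$ denote the grand canonical average in a periodic cube of volume $V=\ell^3$, at any fixed $\beta=1/(k_BT)$ and positive activities. We fix $\bk\ne0$ and allow all $\ell\ge\ell_0$ with $\bk\in(2\pi/\ell)\mathbb Z^3$. The constant $\ell_0\ge4r_c$ is chosen in Section~3.4. Positive constants $c,C$ may change from line to line but never depend on $\ell$.

The Liouville operator $L=\sum_j(\vv_j\cdot\nabla_{\rr_j}+m_j^{-1}\mathbf F_j\cdot\nabla_{\vv_j})$ is skew-adjoint for the scalar product $(G,G')=\langle G^*G'\rangle/V$. The dynamic structure factor, which may contain $\delta$-peaks such as an elastic line, is defined by
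\begin{equation}
\tilde F(z)=\big(A,(z-L)^{-1}A\big)=\int\frac{S(k,\omega)\,d\omega}{z-i\omega},\qquad A=\sum_jf_je^{i\bk\cdot\rr_j}. \label{F}
\end{equation}
As in Ref.~\cite{KMK}, the intensity includes a Gaussian resolution and the detailed balance factor:
\begin{equation}
I(k,\omega)=\int w_\omega(s)S(k,s)\,ds,\qquad
w_\omega(s)=\frac{e^{-(\omega-s)^2/\omega_0^2}}{\sqrt\pi\,\omega_0}\,\frac{\hbar\beta s}{1-e^{-\hbar\beta s}}. \label{I}
\end{equation}

We continue each configuration $X$ periodically to $\mathbb R^3$. A function $h(X)$ has \emph{range} $\rho$ if it depends only on the atoms in the ball $B_\rho$ about the origin. We write
\[
[h]=\int_Ve^{i\bk\cdot\mathbf y}\,h(X-\mathbf y)\,d\mathbf y,
\]
so that $L[h]=[Lh]$. In particular $A=[a]$ with $a=\sum_jf_j\sigma(\rr_j)$, where $\sigma$ is smooth, has compact support and satisfies $\int\sigma(\rr)e^{-i\bk\cdot\rr}d\rr=1$.

A \emph{cluster variable} is $\big[\sum\psi(x_{j_1},\ldots,x_{j_s})\big]$. Here $x_j=(\rr_j,\vv_j)$, the sum runs over distinct atoms of prescribed species, and the kernel $\psi$ is smooth with compact support. We fix a sequence of kernels, independent of $\ell$, such that every kernel is a $C^2$-limit of finite combinations of them with supports in a common compact set. An example is given by the products of dyadically scaled and shifted copies of one bump function on $\mathbb R^6$, as follows by mollifying $\psi$ and taking Riemann sums. The corresponding variables are $\phi_1,\phi_2,\ldots$, and $\phi_0=A$.

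\section{Theoretical results and discussion}

\subsection{The expression for the intensity}

We start the recursion from $\phi_0,\ldots,\phi_\nu$ together. Let $\mathcal V_n$ be the span of $L^j\phi_\mu$ with $j\le n$, $\mu\le\nu$, and let $P_j$ project on $\mathcal V_j\ominus\mathcal V_{j-1}$. The matrices $\Omega_j=P_jLP_j$ and $\Lambda_j=P_jLP_{j-1}$ are obtained by orthogonalization from the static averages $(L^i\phi_\mu,L^j\phi_{\mu'})$. The approximation of width $\nu$ and depth $n$ is
\begin{equation}
\begin{gathered}
\tilde F_{\nu,n}(z)=(A,\Phi_0A),\qquad
\Phi_j=\big(z-\Omega_j+\Lambda_{j+1}^\dagger\Phi_{j+1}\Lambda_{j+1}\big)^{-1}\quad(j<n),\\
\Phi_n=\big(z-\Omega_n+\Sigma(z)\big)^{-1}.
\end{gathered}\label{CF}
\end{equation}
A closure is \emph{admissible} if $\Sigma(z)=\Lambda^\dagger(z-K)^{-1}\Lambda$, where $K$ is skew-adjoint on some auxiliary Hilbert space and $\Lambda$ maps the last block into that space. Examples are $\Sigma=0$ and $\Sigma=\frac12(\sqrt{z^2+4\Delta}-z)$ with any positive matrix $\Delta$.

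By block elimination, $\tilde F_{\nu,n}=(A,(z-L')^{-1}A)$ for a skew-adjoint block-tridiagonal operator $L'$ that coincides with $L$ on $\mathcal V_{n-1}$. Hence Eq.~(\ref{CF}) defines a non-negative spectrum with the exact frequency moments through order $2n$. Its intensity (\ref{I}) is denoted by $I_{\nu,n}$. For $\nu=0$ one has $\Omega_j=0$ and $\Lambda_j^\dagger\Lambda_j=\Delta_j$. Equation~(9) of Ref.~\cite{KMK} is the spectral density for $\nu=0$, $n=3$ and the square-root closure, with $\Delta_3$ and $\Delta=\Delta_4$ treated as adjustable.

The same static averages give the least-squares residual
\begin{equation}
\varepsilon_{\nu,n}(z)=\min_{G\in\mathcal V_{n-1}}\|A-(z-L)G\|^2, \label{eps}
\end{equation}
which does not increase with $\nu$ or $n$.

\begin{theorem}
Let $0<\eta<2\pi/(\hbar\beta)$.

(a) For all $\nu\ge0$, $n\ge1$ and every admissible closure,
\begin{equation}
|I(k,\omega)-I_{\nu,n}(k,\omega)|\le\frac1{\pi\eta}\int|w_\omega(s-i\eta)|\sqrt{\varepsilon_{\nu,n}(\eta+is)\,\varepsilon_{\nu,n}(-\eta+is)}\;ds. \label{bound}
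\end{equation}

(b) As $\nu\to\infty$, the right-hand side tends to zero uniformly in $\omega$, in $n\ge2$ and in $\ell$.
\end{theorem}

Thus, for a given state and accuracy, one finite set of variables serves for all sample sizes. No decay of spatial correlations is assumed. Increasing the depth at $\nu=0$ does not achieve this.

\begin{theorem}
For every complex $z$ there is $c(z)>0$ such that, for all polynomials $q$ and all $\ell$,
\begin{equation}
\|q(L)A\|^2\ge c(z)\,|q(z)|^2. \label{floor}
\end{equation}
Consequently:

(a) $\varepsilon_{0,n}(z)\ge c(z)$ for all $n$.

(b) For $\Sigma=0$ and real $z>0$ one has $|\tilde F_{0,n}(z)-\tilde F_{0,n-1}(z)|\ge c(z)/z$, so the scalar continued fraction diverges.

(c) There exist two even non-negative spectra with the exact $S(k)$ and all the exact $\Delta_n(k)$, but with different intensities. Moreover, $\sum_n\Delta_n^{-1/2}<\infty$.
\end{theorem}

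\subsection{Equilibrium estimates}

Divide the box into cubic cells of side $\ell/\lfloor\ell/r_c\rfloor$. Let $N_Q$ be the number of atoms in a cell $Q$, and let $J_Q=\sum r_{ij}^{-p}$ over the pairs in $Q$. The first lemma is a superstability estimate \cite{Ruelle}, which we prove for the periodic box by the one-cell method of Ref.~\cite{KPR}.

\begin{lemma}
For every $\lambda>0$, $\langle\exp(\lambda N_Q^2+\beta c_0J_Q/2)\rangle\le C_\lambda$. A cube of any fixed size is empty with probability at least $c$.
\end{lemma}

\noindent\emph{Proof.} Let $W$ be a union of cells. By Eq.~(\ref{core}), the energy of the atoms in $W$, including their interaction with the others, is at least
\[
\sum_{Q\subset W}(c_0J_Q-C_1N_Q^2)-C_1\sum_{Q'}N_{Q'}^2,
\]
where $Q'$ runs over the outside cells touching $W$. Dividing $Q$ into at most $N_Q/2$ equal subcubes shows that $J_Q\ge cN_Q^{1+p/3}-C$. Since $p>3$, this dominates any multiple of $N_Q^2$. Taking for $W$ the whole box shows that the average $E_\lambda$ in the lemma is finite for each $\ell$.

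Now take $W=Q$ and condition on the exterior. The conditional partition function is at least $1$, so $E_\lambda\le C_\lambda\langle\exp(\beta C_1\sum_{Q'}N_{Q'}^2)\rangle$, with 26 cells $Q'$. For $\lambda\ge52\beta C_1$, H\"older's inequality and translation invariance give $E_\lambda\le C_\lambda E_\lambda^{1/2}$. This proves the first claim.

If $W$ consists of a bounded number of cells, it is empty with conditional probability equal to the inverse of its partition function. This is at least $c\exp(-\beta C_1\sum_{Q'}N_{Q'}^2)$, and Jensen's inequality gives the second claim. $\square$

\medskip
The grid may be shifted arbitrarily, and the velocities are Maxwellian. Therefore the number $N$ of atoms in a fixed ball has all exponential moments, and sums over $B_\rho$ of powers of speeds and inverse distances have moments bounded by powers of $\rho$, uniformly in $\ell$. Also, for large $M$ and $\rho\ge r_c$,
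\begin{equation}
\mathrm{Prob}\{B_\rho\text{ contains a speed}\ge M/2\text{ or a distance}\le2/M\}\le C\rho^3e^{-M}. \label{bad}
\end{equation}
The second lemma takes the place of a clustering assumption.

\begin{lemma}
Let $h$ have range $\rho\ge r_c$ and be smooth for distinct positions. Suppose that $h$ and each of its derivatives are bounded by $C^N$ times a polynomial in the speeds and inverse distances. Then $\|[Lh]\|^2\le C\rho^3\langle|Lh|^2\rangle$, with $C$ independent of $h$.
\end{lemma}

\noindent\emph{Proof.} Integration by parts against the Gibbs weight gives the classical Kubo--Martin--Schwinger identity \cite{GV}
\[
\langle G\,Lh\rangle=\sum_j\frac1{\beta m_j}\big\langle\nabla_{\vv_j}G\cdot\nabla_{\rr_j}h-\nabla_{\rr_j}G\cdot\nabla_{\vv_j}h\big\rangle .
\]
Let $G$ be a translate of $(Lh)^*$, which has range $\rho+r_c$. If the translation exceeds $2\rho+r_c$ on the torus, no atom enters both $G$ and $h$, and the right-hand side vanishes. The other translations fill a volume at most $C\rho^3$, and for them $|\langle G\,Lh\rangle|\le\langle|Lh|^2\rangle$. $\square$

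\subsection{Proof of Theorem 1}

\emph{Part (a).} This is Weyl's disc argument. For $z=\eta+is$ choose $G,G'\in\mathcal V_{n-1}$ minimizing the norms of $R=A-(z-L)G$ and $R'=A-(z^*+L)G'$. Then $\|R\|^2=\varepsilon_{\nu,n}(z)$, $\|R'\|^2=\varepsilon_{\nu,n}(-z^*)$, and
\[
\tilde F(z)=(A,G)+(G',R)+\big(R',(z-L)^{-1}R\big).
\]
Since $L'=L$ on $\mathcal V_{n-1}$, the same identity holds for $\tilde F_{\nu,n}$ with $L'$ in the last term. For real $\omega$ we have $|(z-i\omega)^{-1}-1/(2\eta)|=1/(2\eta)$, so both last terms lie within $\|R\|\|R'\|/(2\eta)$ of $(R',R)/(2\eta)$. Hence $|\tilde F-\tilde F_{\nu,n}|\le\|R\|\|R'\|/\eta$.

The function $w_\omega$ is real on the real axis, and is analytic with Gaussian decay in the strip $|\mathrm{Im}\,s|\le\eta$. Cauchy's formula gives
\[
I(k,\omega)=\frac1\pi\,\mathrm{Re}\int w_\omega(s-i\eta)\,\tilde F(\eta+is)\,ds,
\]
and likewise for $I_{\nu,n}$. Equation~(\ref{bound}) follows.

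\medskip\noindent\emph{Part (b).} It suffices to prove that
\begin{equation}
\lim_{\nu\to\infty}\sup_\ell\varepsilon_{\nu,2}(z)=0\qquad(\mathrm{Re}\,z\ne0). \label{goal}
\end{equation}
Indeed, the choice $G=A/z$ gives $\varepsilon_{\nu,n}\le\|LA\|^2/|z|^2\le C/|z|^2$, while $|w_\omega(s-i\eta)|\le C(1+|s|)e^{-(\omega-s)^2/\omega_0^2}$. So the region $|s|>s_0$ contributes at most $C/s_0$ to Eq.~(\ref{bound}), and dominated convergence applies to the rest.

We use trial functions $G=(A+L[h])/z$, for which
\begin{equation}
A-(z-L)G=z^{-1}[LR_h],\qquad R_h=a-(z-L)h. \label{trial}
\end{equation}
The residual is then a time derivative, and Lemma~2 reduces its norm to a local average. We first construct a suitable $h$, independent of $\ell$, and then expand it in clusters. Let $\mathrm{Re}\,z>0$; for $\mathrm{Re}\,z<0$ the time runs backwards. We use dimensionless units and a large parameter $M$.

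\medskip\noindent\emph{Step 1: auxiliary motion.} Put $\rho_1=M^\kappa$, $\rho_2=\rho_1+4M^2$ and $\rho=\rho_2+2r_c+1$, with $\kappa$ fixed below. We use three smooth cutoffs with values in $[0,1]$ and derivatives bounded independently of $M$:
\begin{itemize}
\item $\theta=1$ on $B_{\rho_1}$ and $\theta=0$ outside $B_{\rho_1+1}$;
\item $\chi=1$ on $B_{\rho-1}$ and $\chi=0$ outside $B_\rho$;
\item $\gamma(s)=0$ for $s\le1/2$ and $\gamma(s)=1$ for $s\ge1$.
\end{itemize}
Let $\mathbf u$ be smooth and compactly supported, with $\mathbf u(\vv)=\vv$ for $|\vv|\le2$ and $|\mathbf u|\le3$. With the pair forces $\mathbf F_{ij}$, consider
\begin{equation}
\dot\rr_i=M\mathbf u(\vv_i/M),\qquad m_i\dot\vv_i=\sum_{j\ne i}\theta(\rr_i)\theta(\rr_j)\gamma(2Mr_{ij})\,\mathbf F_{ij}. \label{aux}
\end{equation}
Let $L_M$ be the generator of this motion, and let $a_t$ be $a$ evolved by it for $0\le t\le M$. No atom moves further than $3M^2$, so $a_t$ is smooth and has range $\rho_2$. Define
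\[
h=\Theta h_0,\qquad h_0=\int_0^Me^{-zt}a_t\,dt,
\]
\[
\Theta=\prod_i\Big[1-\chi(\rr_i)\gamma\Big(\frac{|\vv_i|}M\Big)\Big]\prod_{i<j}\Big[1-\chi(\rr_i)\chi(\rr_j)\gamma\Big(\frac1{Mr_{ij}}\Big)\Big].
\]
On the support of $\Theta$, the atoms inside $B_{\rho-1}$ have speeds at most $M$ and mutual distances at least $1/M$. There $a_t$ and $L_Ma_t=(L_Ma)_t$ are bounded by powers of $M$.

\medskip\noindent\emph{Step 2: the boundary has little influence.} We use a propagation estimate of the type given in Ref.~\cite{MPPT}. Start from a point in the support of $\Theta$ and keep only the atoms in $B_{\rho_2}$. Two atoms can interact before time $M$ only if they start within $7M^2$ of each other, and each atom has at most $CM^9$ such neighbours. Along the trajectory, the first and second derivatives of the vector field (\ref{aux}) therefore couple only neighbours. In the maximum norm they are bounded by $M^{C_2}$, where $C_2$ does not depend on $\kappa$.

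For a variation $\xi$ of the phase points put
\[
\|\xi\|_*=\max_j\,|\xi_j|\exp\frac{\rho_1-|\rr_j(0)|}{7M^2}.
\]
The weights of neighbours differ by a factor at most $e$. Let $\xi(t)$ be the first variation with respect to a velocity component of an atom $i$ with $|\rr_i(0)|\ge\rho_1-r_c$, so that $\|\xi(0)\|_*\le e$. Let $\xi'(t)$ be the first variation with respect to any one coordinate, and $\xi''(t)$ the mixed second variation, with $\xi''(0)=0$. The variational equations give
\begin{gather*}
\|\dot\xi\|_*\le eM^{C_2}\|\xi\|_*,\qquad \|\dot\xi'\|_\infty\le M^{C_2}\|\xi'\|_\infty,\\
\|\dot\xi''\|_*\le eM^{C_2}\big(\|\xi''\|_*+\|\xi\|_*\|\xi'\|_\infty\big).
\end{gather*}
By Gronwall's inequality, $\|\xi\|_*$, $\|\xi'\|_\infty$ and $\|\xi''\|_*$ are at most $\exp(CM^{C_2+1})$. The atoms that contribute to $a_t$ start in $B_{4M^2}$, where the weight exceeds $\exp(M^{\kappa-2}/7-1)$. Choose $\kappa=C_2+4$. Then, for large $M$, the derivative $\nabla_{\vv_i}a_t$ and all its first derivatives are smaller than $e^{-2M}$.

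Put $D=L-L_M$. Near the support of $\Theta$ the cutoffs in speed and distance in Eq.~(\ref{aux}) are inactive, so $Da_t=\sum_i\mathbf d_i\cdot\nabla_{\vv_i}a_t$. Here $\mathbf d_i$ is the acceleration removed by $\theta$, and it vanishes for $|\rr_i|<\rho_1-r_c$. The quantities $\mathbf d_i$ and $L\mathbf d_i$, the forces, and the number of atoms in $B_{\rho_2}$ are bounded by powers of $M$. Hence, on the support of $\Theta$,
\begin{equation}
|Da_t|+|LDa_t|\le e^{-M}. \label{leak}
\end{equation}

\noindent\emph{Step 3: the residual.} Since $(z-L_M)h_0=a-e^{-zM}a_M$, we have
\[
R_h=(1-\Theta)a+(L\Theta)h_0+\Theta\,\big(e^{-zM}a_M+Dh_0\big).
\]
Apply $L$. The term $\Theta(e^{-zM}La_M+LDh_0)$ is exponentially small in $M$, by Eq.~(\ref{leak}) and $L=L_M+D$. Every other term contains $1-\Theta$, $L\Theta$ or $L^2\Theta$, and so vanishes outside the event in Eq.~(\ref{bad}). By Step~1, Eq.~(\ref{leak}) and Lemma~1, its fourth moment is bounded by a power of $M$. The Cauchy--Schwarz inequality gives $\langle|LR_h|^2\rangle\le Ce^{-cM}$, and Lemma~2 gives
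\begin{equation}
\sup_\ell\|[LR_h]\|^2\le CM^{3\kappa}e^{-cM}. \label{small}
\end{equation}

\noindent\emph{Step 4: expansion in clusters.} Now fix $M$. Inclusion--exclusion over finite sets of atoms gives
\[
h(X)=\sum_{Y\subset X}H(Y),\qquad H(Y)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}h(Y').
\]
The function $H(Y)$ is smooth and vanishes unless $Y$ lies in $B_\rho$. Its derivatives through second order are bounded by $C^{|Y|}$. The constant $H(\emptyset)$ does not contribute to $[h]$.

Define $h_s$ by keeping the terms with $|Y|\le s$ and multiplying each by $\prod_{j\in Y}[1-\gamma(|\vv_j|/s)]$. Then $L(z-L)(h-h_s)$ vanishes unless $B_\rho$ contains more than $s$ atoms or a speed above $s/2$. It is bounded, independently of $s$, by $C^N$ times a polynomial in the speeds and inverse distances in $B_{\rho+r_c}$. By Lemmas~1 and 2, $\|[L(z-L)(h-h_s)]\|\to0$ as $s\to\infty$, uniformly in $\ell$.

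Finally, $h_s$ has finitely many smooth compactly supported kernels. Approximate them in $C^2$ by finite combinations of the chosen kernels. Since $L(z-L)$ involves only two derivatives, the same lemmas make the resulting error arbitrarily small, uniformly in $\ell$. The trial function in Eq.~(\ref{trial}) then lies in $\mathcal V_1$ for some $\nu$ independent of $\ell$. As $M$ in Eq.~(\ref{small}) is arbitrary, Eq.~(\ref{goal}) follows. $\square$

\subsection{Proof of Theorem 2}

The idea is that the time derivatives $L^nA$ carry no information about a collision that has not yet begun. We first show this for two atoms.

\medskip\noindent\emph{Step 1: one collision.} Let $L_2$ and $A_2$ refer to two atoms in empty space. There is a collision whose incoming velocities are perpendicular to $\bk$ and whose outgoing velocities are not. To find it, take a head-on collision perpendicular to $\bk$, at an energy that is a regular value of $U$, and add a small impact parameter along $\bk$. By conservation of angular momentum, the relative position sweeps a small non-zero angle. The outgoing values of $\bk\cdot\vv_1$ and $\bk\cdot\vv_2$ are then non-zero and of opposite sign.

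Let $x_0$ be a phase point on this trajectory. There are a time $\tau$ and a small neighbourhood $\mathcal N$ of $x_0$ such that every trajectory $x(t)$ starting in $\mathcal N$ is free for $|t|\ge\tau$. Let $\omega_1,\ldots,\omega_4$ be its incoming and outgoing values of $\bk\cdot\vv_j$, and put
\[
\mathcal D_x=\prod_{j=1}^4(\partial_t-i\omega_j),\qquad\varphi_x(t)=\mathcal D_xA_2(x(t)),\qquad\hat\varphi_x(z)=\int e^{-zt}\varphi_x(t)\,dt .
\]
The function $\varphi_x$ is smooth and vanishes for $|t|\ge\tau$, so $\hat\varphi_x$ is entire. Moreover, $\varphi_{x_0}\not\equiv0$. Otherwise $A_2(x_0(t))$ would be analytic in $t$, whereas it is constant before the collision and not constant after it.

Let $b=q(L_2)A_2$, so that $q(\partial_t)\varphi_x=\mathcal D_xb(x(t))$. Take a smooth function $\vartheta(t)$ equal to $1$ on $[-\tau,\tau]$ and supported in $|t|<\tau+1$. Integration by parts gives
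\begin{equation}
q(z)\hat\varphi_x(z)=\int b(x(t))\;\mathcal D_x^{\mathsf T}\big(\vartheta(t)e^{-zt}\big)\,dt, \label{key}
\end{equation}
where $\mathcal D_x^{\mathsf T}$ is $\mathcal D_x$ with $\partial_t$ replaced by $-\partial_t$. The factor multiplying $b$ does not depend on $q$.

Surround the given point $z$ by a circle on which $\hat\varphi_{x_0}\ne0$. By continuity, $|\hat\varphi_x|\ge c$ on this circle for all $x$ in a smaller neighbourhood of $x_0$. For these $x$, Eq.~(\ref{key}) and the maximum principle give $|q(z)|^2\le C\int_{|t|<\tau+1}|b(x(t))|^2dt$. Integrating over $x$ and using Liouville's theorem, we find
\begin{equation}
|q(z)|^2\le C(z)\int_O|b(x)|^2dx,\qquad O=\{x(t):x\in\mathcal N,\ |t|<\tau+1\}. \label{two}
\end{equation}
The set $O$ is bounded and stays away from $r_{12}=0$. The two-atom grand canonical weight $d\mu_2$ therefore satisfies $d\mu_2\ge c\,dx$ on $O$, and $Z=\mu_2(O)$ is finite.

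\medskip\noindent\emph{Step 2: the full system.} Take a cube containing the positions in $O$ with a margin larger than $r_c$, and let $\ell_0$ exceed twice its side. The box contains at least $cV$ disjoint translates of this cube. Call a translate \emph{clean} if it is empty, or if it contains only a pair of the chosen species with phase point in the translate of $O$. By Lemma~1, the mean number of clean cubes is at least $cV$.

Condition on the set of clean cubes and on all atoms outside them. Atoms in a clean cube interact with nothing outside it. Hence the clean cubes are conditionally independent, each is occupied with probability $Z/(1+Z)$, and
\[
q(L)A=\text{const}+\sum_{\text{occupied clean cubes}}e^{i\bk\cdot\mathbf y}\,b(x),
\]
where $\mathbf y$ is the translation of the cube and $x\in O$ is its state. By the Cauchy--Schwarz inequality, each clean cube contributes a variance of at least $(1+Z)^{-2}\int_O|b|^2d\mu_2$. The variances add, so $\|q(L)A\|^2\ge c\int_O|b|^2dx$. Together with Eq.~(\ref{two}), this proves Eq.~(\ref{floor}).

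\medskip\noindent\emph{Step 3: consequences.} For $\nu=0$ the residuals in Eq.~(\ref{eps}) are the functions $q(L)A$ with $\deg q\le n$ and $q(z)=1$. This gives (a).

The orthogonal variables of the scalar recursion are $q_j(L)A$, where $q_0=1$, $q_1=z$ and $q_{j+1}=zq_j+\Delta_jq_{j-1}$. Their squared norms are $\pi_j=\|A\|^2\Delta_1\cdots\Delta_j$. For real $z>0$,
\[
\frac1{\varepsilon_{0,n}(z)}=\sum_{j=0}^n\frac{q_j(z)^2}{\pi_j}=\frac{q_n(z)q_{n+1}(z)}{z\,\pi_n},
\]
the second equality following by induction. Successive convergents of the fraction differ in modulus by $\pi_n/(q_nq_{n+1})=\varepsilon_{0,n}(z)/z$. This gives (b).

The spectra of the convergents are even and reproduce the moments through order $2n$. Along a subsequence, those of orders $n$ and $n-1$ converge weakly to two spectra having all the exact moments. These spectra differ, by (b). Their intensities differ as well, because the detailed balance factor is positive and convolution with a Gaussian is injective. Finally, by Carleman's criterion \cite{Akhiezer}, $\sum_n\Delta_n^{-1/2}=\infty$ would imply that the moments determine the spectrum. This gives (c). $\square$

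\subsection{Growth of the scalar parameters}

For the potential (\ref{SW}), the failure of $\Delta_4=\Delta_5=\ldots$ can also be read from the partial pair distribution functions $g_{\alpha\alpha'}$. Let $\varrho_\alpha$ be the number densities and $u_\alpha=1/(\beta m_\alpha)$. Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $\bk$ and along a fixed perpendicular direction.

\begin{proposition}
For $n\ge2$,
\begin{multline}
\|L^{n+2}A\|^2\ge\frac{k^2n!}2\sum_{\alpha,\alpha'}\varrho_\alpha\varrho_{\alpha'}\big[(u_\alpha+u_{\alpha'})^n-u_\alpha^n-u_{\alpha'}^n\big]\\
\times\int g_{\alpha\alpha'}(\rr)\Big|\frac{f_\alpha}{m_\alpha}-\frac{f_{\alpha'}}{m_{\alpha'}}e^{-i\bk\cdot\rr}\Big|^2\big|\partial_\perp^n\partial_\parallel U_{\alpha\alpha'}\big|^2d\rr. \label{mom}
\end{multline}
If one of the potentials has the form (\ref{SW}) near its cutoff, then $\max_{j\le n}\Delta_j\ge cn^5$ for all large $n$.
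\end{proposition}

\noindent\emph{Proof.} As a polynomial in the velocities, $L^{n+2}A$ consists of a free-flight term that depends only on the components $v_\parallel$, terms of degree $n$ that are linear in the forces, and terms of lower degree. At fixed positions, project it on products of two Hermite polynomials in $v_{i\perp}$ and $v_{j\perp}$, $i\ne j$, with positive degrees adding up to $n$. The only contribution comes from the mixed monomials of
\[
-ik\sum_{i<j}\Big(\frac{f_i}{m_i}e^{i\bk\cdot\rr_i}-\frac{f_j}{m_j}e^{i\bk\cdot\rr_j}\Big)(v_{i\perp}-v_{j\perp})^n\,\partial_\perp^n\partial_\parallel U(\rr_i-\rr_j).
\]
Different pairs have orthogonal projections. The velocity factor of one pair has squared norm $n!\sum_{l=1}^{n-1}\binom nl u_\alpha^lu_{\alpha'}^{n-l}$. Bessel's inequality gives Eq.~(\ref{mom}).

Near the cutoff $\varrho_\alpha\varrho_{\alpha'}g_{\alpha\alpha'}\ge c$, as follows from Lemma~1 by inserting a pair in an empty cube. Choose a thin bundle of lines in the direction $\perp$ that cross the cutoff sphere transversally, and on which $r_\parallel$ and the amplitude factor in Eq.~(\ref{mom}) stay away from zero. On each line, $\partial_\parallel U$ vanishes to all orders at the sphere, and its modulus exceeds $e^{-Cn}$ at depth $1/n$. Taylor's formula with integral remainder gives
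\[
e^{-2Cn}\le\frac{n^{1-2n}}{(n-1)!^2}\int|\partial_\perp^n\partial_\parallel U|^2dr_\perp ,
\]
with the integral over this segment of length $1/n$. Hence $\|L^nA\|^2\ge c^nn^{5n}$ for large $n$. The three-term recursion gives $\|L^nA\|^2\le\|A\|^2(4\max_{j\le n}\Delta_j)^n$, and the claim follows. $\square$

\subsection{Range of validity}

The estimates (\ref{floor}) and (\ref{goal}) are uniform in $\ell$. They therefore persist in any thermodynamic limit along which the static averages converge.

A quenched glass does not sample the full Gibbs ensemble. However, Theorem~1(a) uses only stationarity. It applies, for example, to an ensemble of fixed particle number and bounded energy that is confined to an invariant glassy basin and averaged over translations. Part (b) then also holds at fixed $\ell$: speeds and inverse distances are bounded, and Lemma~2 can be replaced by $\|[h]\|^2\le V\langle|h|^2\rangle$. Ageing is not covered.

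We have obtained no rate of convergence in $\nu$, so the width needed for a particular alloy has to be found by evaluating Eq.~(\ref{bound}). The constant $c(z)$ in Theorem~2 contains the probability of a void and may be very small in a dense alloy. That theorem thus does not contradict the good fit found in Ref.~\cite{KMK}. It shows that the scalar parameters alone cannot certify a spectrum to arbitrary accuracy. Potentials of infinite range, including the untruncated Yukawa potential, are outside our assumptions.

\section{Conclusion}

The fitted four-parameter expression for the intensity of amorphous $Ni_{33}Zr_{67}$ has been extended to the matrix fraction (\ref{CF}), whose coefficients and error bound (\ref{bound}) are fixed by static averages. The bound tends to zero with the number of cluster variables, uniformly in the frequency and the volume and independently of the closure. For the same potentials the scalar moment problem is indeterminate and the scalar fraction diverges. A systematic theory with guaranteed accuracy therefore needs static information beyond the frequency moments of $S(k,\omega)$, and the cluster variables supply enough of it.

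\end{document}
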